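\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\En}{\mathbb E^n}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\title{Avoiding short progressions without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Leung and Yip recently proved, with computer assistance, that
$\En\not\to(\ell_3,\alpha\ell_{22})$ for every $\alpha>0$, where $\ell_m$
consists of $m$ collinear points at consecutive distance one. We give a short
proof that can be checked by hand. Each red point that the argument needs is
found by exhibiting a few terms of a quadratic sequence that travel once around
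a circle in small steps. One elementary estimate and a parity argument then
reduce the theorem to seven quadratic sequences, which are settled by a table
printed in full.
\end{abstract}
\maketitle

\section{Introduction}

For $\alpha>0$ and $m\ge2$, let $\alpha\ell_m$ be a set of $m$ collinear points
in which neighboring points are at distance $\alpha$, and put $\ell_m=1\ell_m$.
The notation $\En\not\to(K_1,K_2)$ means that $n$-dimensional Euclidean space
can be colored red and blue so that no congruent copy of $K_1$ is red and no
congruent copy of $K_2$ is blue. If there is no such coloring, we write
$\En\to(K_1,K_2)$.

The study of these relations goes back to Erd\H{o}s, Graham, Montgomery,
Rothschild, Spencer, and Straus~\cite{EGMRSS}. Among the positive results for a
red $\ell_3$ are $\mathbb E^2\to(\ell_3,\ell_3)$, by Currier, Moore, and
Yip~\cite{CMYPlane}, and $\mathbb E^7\to(\ell_3,\ell_6)$, by Hoff, Hu, and
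Liu~\cite{HHL}.

The negative results rest on spherical colorings, which are constant on spheres
about the origin and were already used in~\cite{EGMRSS}. Conlon and
Wu~\cite{CW} showed that $\En\not\to(\ell_3,\ell_m)$ for $m=10^{50}$. This was
lowered to $1177$ by F\"uhrer and T\'oth~\cite{FT} and to $20$ by Currier,
Moore, and Yip~\cite{CMY}. Answering a question from~\cite{FT}, the latter
authors also proved $\En\not\to(\ell_3,\alpha\ell_{6889})$ for all $\alpha>0$.
Leung and Yip~\cite{LY} then obtained the following bound.

\begin{theorem}[Leung and Yip]\label{thm:main}
Let $n\ge1$ and $\alpha>0$. Then
\[
 \En\not\to(\ell_3,\alpha\ell_{22}).
\]
\end{theorem}

The proof in~\cite{LY} bounds the largest circular gap of a quadratic sequence
by machine. It evaluates a gap function at $75$ points, each value being a
maximum over $1771$ choices of the linear coefficient. It extends these values
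to intervals by a Lipschitz estimate and then tests $187$ fractions against the
intervals.

We prove Theorem~\ref{thm:main} without a computer. Three observations make
this possible. First, a gap need not be computed in order to be bounded: it is
enough to list a few terms that go once around the circle in short steps. The
steps are linear in the coefficients, so one list serves a whole region of
parameters. Second, if $\alpha^2=a/b$ in lowest terms, then only the parity of
$a$ matters, and a single explicit family of colorings covers all $b\ge45$.
Third, for the remaining $b$, shifting and reversing the index confines the
linear coefficient to $[0,1/2]$. What is left is a finite check, but it
consists of the $31$ short lines of Table~\ref{tab:loops}.

The colorings are those of~\cite{CMY,LY}, and the use of circular gaps comes
from~\cite{LY}. Rescaling the two spacings together, and treating irrational
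$\alpha^2$ by density, are ideas of F\"uhrer and T\'oth~\cite{FT}.
Lemmas~\ref{lem:color} and~\ref{lem:spacing} below are streamlined forms of the
corresponding steps in~\cite[Section~2]{LY}. Five of the seven parameter
choices in Proposition~\ref{prop:seven}, namely those with
$p\in\{17,29,51,66\}$, were obtained by rescaling entries
of~\cite[Table~1]{LY}. No result or computation from these papers is assumed.
We do not treat the $17$-term and $21$-term theorems of~\cite{LY}.

Section~\ref{sec:framework} contains three short lemmas, and
Section~\ref{sec:proof} proves the theorem. The table is given and explained in
Section~\ref{sec:table}.

\section{A general framework}\label{sec:framework}

For real $p>0$, let $|y|_p$ be the distance from $y$ to $p\Z$. We write
$\binom k2=k(k-1)/2$ for every integer $k$, including negative ones.

\subsection{The coloring}

A real sequence $x_0,\dots,x_{21}$ has \emph{second difference} $d$ if
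$x_{k-1}-2x_k+x_{k+1}=d$ for $1\le k\le20$, or equivalently if
\begin{equation}\label{eq:quadratic}
 x_k=d\binom k2+\beta k+\gamma\qquad(0\le k\le21)
\end{equation}
for some real $\beta,\gamma$. Call a triple $(p,d,s)$ of real numbers with
$0<4s\le p$ \emph{good} if every such sequence meets every interval $[c,c+s)$
modulo $p$.

\begin{lemma}\label{lem:color}
Let $(p,d,s)$ be good. If some real $\theta$ satisfies $|\theta|_p\ge2s$ and
$\alpha^2\theta\equiv d\pmod p$, then $\En\not\to(\ell_3,\alpha\ell_{22})$.
\end{lemma}

\begin{proof}
Put $f(v)=\theta\|v\|^2/2$. Color $v$ red if $f(v)\in[0,s)\pmod p$, and blue
otherwise. We have
\[
 f(v-w)-2f(v)+f(v+w)=\theta\|w\|^2.
\]
A red $\ell_3$ would therefore force $\theta\in(-2s,2s)\pmod p$, which is
false. Along a copy of $\alpha\ell_{22}$, the values of $f$ have second
difference $d+mp$ for an integer $m$. Subtracting $mp\binom k2$ from the $k$th
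value changes nothing modulo $p$ and makes the second difference $d$. Since the
triple is good, one of the points is red.
\end{proof}

\subsection{Loops}

Fix $p$ and $s$. A \emph{loop} in a sequence is a list of real numbers
$y_1,\dots,y_m$, each congruent modulo $p$ to a term of the sequence, whose
\emph{steps}
\[
 y_2-y_1,\quad\dots,\quad y_m-y_{m-1},\quad y_1+p-y_m
\]
are all at most $s$. Negative steps are allowed, so the terms need not be
sorted.

\begin{lemma}\label{lem:loop}
A sequence that has a loop meets every interval $[c,c+s)$ modulo $p$.
\end{lemma}

\begin{proof}
Extend the list to all integer indices by $y_{i+m}=y_i+p$. Then
$y_i\to\pm\infty$ as $i\to\pm\infty$, so $y_i<c\le y_{i+1}$ for some $i$. For
this $i$ we have $y_{i+1}\le y_i+s<c+s$.
\end{proof}

\subsection{Matching the spacings}

\begin{lemma}\label{lem:spacing}
Let $(p,d,s)$ be good. Then $\En\not\to(\ell_3,\alpha\ell_{22})$ in each of the
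following cases, where $a,b$ denote coprime positive integers:
\begin{enumerate}
\item $\alpha^2$ is irrational and $4s<p$;
\item $\alpha^2=a/b$ with $a$ odd, and $|bd|_p\ge2s$;
\item $\alpha^2=a/b$ with $a$ even, and $|bd|_p\le p-4s$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:color}, it suffices to find $m\in\Z$ such that
$\theta=(d+mp)/\alpha^2$ lies within $p/2-2s$ of $p/2$ modulo $p$. In case (1)
these numbers are dense modulo $p$. In the other cases, since $\gcd(a,b)=1$,
they run through all the numbers $(bd+jp)/a$, $j\in\Z$, modulo $p$. Their least
distance from $p/2$ is thus $|bd-ap/2|_p/a$. This equals $(p/2-|bd|_p)/a$ if
$a$ is odd, and it is at most $|bd|_p/2$ if $a$ is even. Under the respective
hypotheses, both quantities are at most $p/2-2s$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Second difference one}

Most values of $\alpha$ are handled by the following family.

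\begin{proposition}\label{prop:family}
The triple $(4s,1,s)$ is good for every real $s$ with $15/2\le s\le18$. The
triple $(68,1,15)$ is also good.
\end{proposition}

\begin{proof}
Let $(p,1,s)$ be one of these triples, and let $x_0,\dots,x_{21}$ have second
difference $1$, so that $x_{k+1}-x_k=u+k$ for some $u$. We find a loop.
Reversing the sequence changes the sign of the middle difference $u+10$, and
adding $pk$ to $x_k$ increases it by $p$. We may therefore assume that
\[
 -10\le u\le p/2-10.
\]

Given an index $i$, put $t=u+i$, so that $x_{i+k}-x_i=tk+\binom k2$. We visit
the terms $x_{i+k}$ in one of four cyclic orders.
\begin{center}
\small
\begin{tabular}{@{}cll@{}}
\toprule
 & Values of $k$ & Steps\\
\midrule
A & $0,1,2,3,4,5$ & $t,\ \ t+1,\ \ t+2,\ \ t+3,\ \ t+4,\ \ p-5t-10$\\[2pt]
B & $0,5,3,1,6,4,2$ & $5t+10-2p,\ \ p-2t-7,\ \ p-2t-3,\ \ 5t+15-2p,$\\
  & & $p-2t-9,\ \ p-2t-5,\ \ p-2t-1$\\[2pt]
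C & $0,4,7,5,8,6$ & $4t+6-p,\ \ 3t+15-p,\ \ p-2t-11,\ \ 3t+18-p,$\\
  & & $p-2t-13,\ \ 2p-6t-15$\\[2pt]
D & $0,4,7,5,-2,8,6$ & as in C, with $3t+18-p$ split into $2p-7t-7,\ \ 10t+25-3p$\\
\bottomrule
\end{tabular}
\end{center}
In each row the steps are congruent modulo $p$ to the successive differences of
the listed terms, and they add up to $p$. Provided that its indices lie in
$[0,21]$, a row therefore gives a loop when all its steps are at most $s$. This
amounts to the following conditions, where we take $p=4s$ in C and D:
\begin{gather}
 \tfrac{p-s-10}{5}\le t\le s-4,\tag{A}\\
 \tfrac{p-s-1}{2}\le t\le\tfrac{2p+s-15}{5},\tag{B}\\
 \max\bigl\{\tfrac{3s-11}{2},\tfrac{7s-15}{6}\bigr\}\le t\le
 \min\bigl\{\tfrac{5s-6}{4},\tfrac{5s-18}{3}\bigr\},\tag{C}\\
 \max\bigl\{\tfrac{3s-11}{2},\tfrac{7s-15}{6},s-1\bigr\}\le t\le
 \min\bigl\{\tfrac{5s-6}{4},\tfrac{5s-15}{3},\tfrac{13s-25}{10}\bigr\}.\tag{D}
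\end{gather}

Suppose first that $u\le s-20$. Then $x_{11},\dots,x_{21}$ is itself a loop.
Its first ten steps are at most $u+20\le s$, and its last step is
$p-10u-155\le p-55\le s$.

Suppose next that $s-20<u\le s-4$. Choose $0\le i\le15$ with $s-5<t\le s-4$.
Since $p\le6s-15$, condition (A) holds.

From now on $s-4<u\le p/2-10$, and we distinguish three ranges of $s$.

\smallskip
\emph{The range $s\ge12$.} The interval in (B) is
$[\frac{3s-1}{2},\frac{9s-15}{5}]$ if $p=4s$, and $[26,\frac{136}{5}]$ if
$(p,s)=(68,15)$. In both cases its length exceeds $1$, its right endpoint is at
least $p/2-10\ge u$, and its left endpoint is at most $s+11<u+15$. So (B) holds
for some $0\le i\le15$.

\smallskip
\emph{The range $9\le s<12$.} Here (C) holds throughout the unit interval
$[\frac{3s-11}{2},\frac{3s-9}{2}]$, whose left endpoint is at most $s+1<u+5$.
If $u\le\frac{3s-9}{2}$, then (C) holds for some $0\le i\le5$. Otherwise $i=4$
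gives $\frac{3s-1}{2}<t\le2s-6\le\frac{9s-15}{5}$, and (B) holds.

\smallskip
\emph{The range $15/2\le s<9$.} Now (C) reads
$\frac{7s-15}{6}\le t\le\frac{5s-18}{3}$. Take the least $i\ge1$ with
$t\ge\frac{7s-15}{6}$. Then $i\le4$, because $u+4>s$. If (C) fails, then
$i\ge2$, because $u+1\le2s-9\le\frac{5s-18}{3}$. By the minimality of $i$,
\[
 s-1\le\tfrac{5s-18}{3}<t<\tfrac{7s-9}{6}.
\]
For $s\ge15/2$, none of the three upper bounds in (D) is smaller than
$\frac{7s-9}{6}$. Hence (D) holds, and its indices lie between $i-2\ge0$ and
$i+8\le12$.
\end{proof}

\subsection{The 22-term bound}

We need seven more good triples. They are verified in Section~\ref{sec:table}.

\begin{proposition}\label{prop:seven}
The following triples are good:
\[
 (17,1,4),\ \ (17,2,4),\ \ (27,1,6),\ \ (29,14,6),\ \ (35,8,8),\ \
 (51,4,\tfrac{21}{2}),\ \ (66,23,16).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
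If $\alpha^2$ is irrational, apply Lemma~\ref{lem:spacing} to $(68,1,15)$. So
let $\alpha^2=a/b$ in lowest terms.

Suppose that $15j\le b\le36j$ for a positive integer $j\equiv a\pmod2$, and put
$p=2b/j\in[30,72]$. The triple $(p,1,p/4)$ is good by
Proposition~\ref{prop:family}. Moreover $|b|_p=p/2$ if $a$ is odd, and
$|b|_p=0$ if $a$ is even, so Lemma~\ref{lem:spacing} applies. For $j\ge2$ the
intervals $[15j,36j]$ and $[15(j+2),36(j+2)]$ overlap. We have thus covered
$15\le b\le36$ and $b\ge45$ when $a$ is odd, and $b\ge30$ when $a$ is even.

There remain $b\le14$ and $37\le b\le44$ for odd $a$, and the odd numbers
$b\le29$ for even $a$. Table~\ref{tab:denominators} assigns to each of them a
good triple that satisfies the inequality in Lemma~\ref{lem:spacing}.
\end{proof}

\begin{table}[ht]
\centering
\caption{The remaining denominators.}\label{tab:denominators}
\begin{tabular}{@{}lclcl@{}}
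\toprule
 & \multicolumn{2}{c}{$a$ odd} & \multicolumn{2}{c}{$a$ even}\\
\cmidrule(lr){2-3}\cmidrule(l){4-5}
$(p,d,s)$ & $2s$ & $b$ with $|bd|_p\ge2s$ & $p-4s$ & $b$ with $|bd|_p\le p-4s$\\
\midrule
$(68,1,15)$ & $30$ & $37,38$ & $8$ & $1,3,5,7$\\
$(17,1,4)$ & $8$ & $8,9,43$ & $1$ & $17$\\
$(17,2,4)$ & $8$ & $4$ & $1$ & $9$\\
$(27,1,6)$ & $12$ & $12,13,14,39,40,41,42$ & & \\
$(29,14,6)$ & $12$ & $1,3,5$ & $5$ & $19,21,23,25,27,29$\\
$(35,8,8)$ & $16$ & $2,11$ & & \\
$(51,4,21/2)$ & $21$ & $6,7,44$ & $9$ & $11,13,15$\\
$(66,23,16)$ & $32$ & $10$ & & \\
\bottomrule
\end{tabular}
\end{table}

\section{Verification of the seven triples}\label{sec:table}

\subsection{Reducing the linear coefficient}

When $p$ and $d$ are coprime integers, the integer part of the linear
coefficient can be absorbed into the index.

\begin{lemma}\label{lem:normal}
Let $p,d$ be coprime positive integers, and let $R$ be a set of $p$ consecutive
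integers. After adding a constant and possibly reversing its order, any
sequence \eqref{eq:quadratic} is congruent modulo $p$ to
\begin{equation}\label{eq:block}
 d\binom k2+\ve k\qquad(r\le k\le r+21)
\end{equation}
for some $r\in R$ and $\ve\in[0,1/2]$.
\end{lemma}

\begin{proof}
As $d$ is invertible modulo $p$, we can write $\beta\equiv md+e\pmod p$ with
$m\in\Z$ and $|e|\le1/2$. The identity
$\binom{k+m}{2}=\binom k2+mk+\binom m2$ gives
\[
 x_k\equiv d\binom{k+m}{2}+e(k+m)+\text{constant}\pmod p.
\]
If $e\ge0$, take $\ve=e$ and $r=m$. If $e<0$, replace the index $l=k+m$ by
$1-l$. This preserves $\binom l2$ and gives $\ve=-e$ and $r=-20-m$. In either
case we can arrange that $r\in R$, since $m$ may be changed by any multiple of
$p$.
\end{proof}

\subsection{The table of loops}

\begin{proof}[Proof of Proposition~\ref{prop:seven}]
By Lemmas~\ref{lem:loop} and~\ref{lem:normal}, it suffices to give a loop in
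\eqref{eq:block} for $p$ consecutive values of $r$ and all $\ve\in[0,1/2]$.
Table~\ref{tab:loops} does so. An entry $y_k$ in its last column stands for the
number $y+\ve k$. A line with starting indices $r_1\le r\le r_2$ has the
following three properties.
\begin{enumerate}
\item Every subscript $k$ satisfies $r_2\le k\le r_1+21$.
\item Every entry $y_k$ satisfies $y\equiv d\binom k2\pmod p$.
\item Consecutive entries $y_k,z_l$ satisfy $z-y+\ve(l-k)\le s$ at both
endpoints of the stated interval for $\ve$. Here the last entry is followed by
the first one increased by $p$.
\end{enumerate}
By (1) and (2), the entries are congruent to terms of \eqref{eq:block}. The
inequalities in (3) are linear in $\ve$, so they hold on the whole interval,
and the line is a loop.

For example, take the line $0_{12},12_{13},26_{17},39_{15},54_{16}$ for
$(66,23,16)$ and $2\le r\le12$. Its subscripts lie in $[12,23]$. For
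$k=12,13,17,15,16$, the residues of $23\binom k2$ modulo $66$ are
$0,12,26,39,54$. The steps are
\[
 12+\ve,\quad 14+4\ve,\quad 13-2\ve,\quad 15+\ve,\quad 12-4\ve,
\]
and none exceeds $16$ for $0\le\ve\le1/2$. The other lines are read in the same
way. For each triple, the lines together cover $p$ consecutive values of $r$
and, for each such $r$, all of $[0,1/2]$.
\end{proof}

\begin{table}[ht]
\centering
\caption{Loops for the seven triples. A blank in the third column means
$\ve\in[0,1/2]$.}\label{tab:loops}
\small
\renewcommand{\arraystretch}{1.12}
\begin{tabular}{@{}lccl@{}}
\toprule
$(p,d,s)$ & $r$ & $\ve$ & Loop\\
\midrule
$(17,1,4)$
 & $[-10,-8]$ & $[0,1/3]$
 & $0_{0},\ 3_{-2},\ 6_{-3},\ 10_{-4},\ 10_{5},\ 11_{8},\ 15_{6}$\\
 & $[-10,-8]$ & $[1/3,1/2]$
 & $3_{3},\ 6_{4},\ 4_{11},\ 10_{5},\ 11_{8},\ 15_{6}$\\
 & $[-7,6]$ &
 & $2_{9},\ 4_{11},\ 6_{14},\ 10_{13},\ 11_{8},\ 15_{6},\ 15_{12}$\\
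\midrule
$(17,2,4)$
 & $-15$ &
 & $0_{0},\ 4_{-8},\ 5_{-7},\ 8_{-6},\ 12_{-13},\ 13_{-11},\ 13_{-5},\ 12_{4},\ 13_{6}$\\
 & $[-14,1]$ &
 & $0_{1},\ 2_{2},\ 3_{5},\ 6_{3},\ 8_{7},\ 12_{4},\ 13_{6}$\\
\midrule
$(27,1,6)$
 & $[-23,-12]$ &
 & $1_{-10},\ 3_{-2},\ 6_{-3},\ 10_{-4},\ 15_{-5},\ 21_{-6},\ 24_{-12}$\\
 & $[-11,1]$ &
 & $0_{1},\ 3_{3},\ 6_{4},\ 10_{5},\ 15_{6},\ 18_{10},\ 21_{7}$\\
 & $[2,3]$ &
 & $1_{8},\ 6_{4},\ 10_{5},\ 15_{6},\ 18_{10},\ 21_{7},\ 24_{13}$\\
\midrule
$(29,14,6)$
 & $-22$ & $[0,1/3]$
 & $4_{-22},\ 4_{-6},\ 7_{-5},\ 11_{-8},\ 15_{-7},\ 21_{-9},\ 27_{-13}$\\
 & $-22$ & $[1/3,1/2]$
 & $4_{-6},\ 7_{-5},\ 11_{-8},\ 15_{-7},\ 21_{-9},\ 24_{-4},\ 26_{-3}$\\
 & $[-21,-9]$ &
 & $0_{0},\ 4_{-6},\ 7_{-5},\ 11_{-8},\ 15_{-7},\ 21_{-9},\ 24_{-4},\ 26_{-3}$\\
 & $-8$ &
 & $0_{0},\ 4_{-6},\ 7_{-5},\ 7_{6},\ 11_{9},\ 16_{11},\ 21_{10},\ 24_{5}$\\
 & $[-7,6]$ &
 & $4_{7},\ 7_{6},\ 11_{9},\ 16_{11},\ 21_{10},\ 25_{12},\ 27_{14}$\\
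\midrule
$(35,8,8)$
 & $[-30,-15]$ &
 & $0_{-14},\ 3_{-11},\ 10_{-9},\ 15_{-15},\ 20_{-10},\ 28_{-13}$\\
 & $[-14,-10]$ &
 & $0_{1},\ 8_{-1},\ 15_{-5},\ 20_{-10},\ 24_{-2},\ 24_{3},\ 28_{7}$\\
 & $[-9,-1]$ &
 & $0_{1},\ 8_{-1},\ 13_{4},\ 15_{6},\ 20_{11},\ 28_{7}$\\
 & $[0,4]$ &
 & $0_{15},\ 3_{12},\ 10_{10},\ 15_{6},\ 20_{11},\ 28_{7},\ 29_{13}$\\
\midrule
$(51,4,21/2)$
 & $[-35,-23]$ &
 & $0_{-17},\ 6_{-21},\ 12_{-14},\ 21_{-18},\ 24_{-20},\ 33_{-23},\ 43_{-22}$\\
 & $[-22,-17]$ &
 & $0_{-17},\ 7_{-13},\ 16_{-10},\ 21_{-15},\ 27_{-9},\ 33_{-6},\ 42_{-8}$\\
 & $[-16,-11]$ & $[0,1/6]$
 & $0_{0},\ 10_{-7},\ 16_{-10},\ 24_{-3},\ 33_{-6},\ 42_{-8}$\\
 & $[-16,-11]$ & $[1/6,1/3]$
 & $0_{0},\ 10_{-7},\ 16_{-10},\ 24_{-3},\ 33_{-6},\ 42_{-8},\ 40_{5}$\\
 & $[-16,-11]$ & $[1/3,1/2]$
 & $0_{0},\ 10_{-7},\ 12_{3},\ 24_{-3},\ 33_{-6},\ 42_{-8},\ 40_{5}$\\
 & $[-10,1]$ &
 & $0_{1},\ 4_{2},\ 9_{6},\ 16_{11},\ 24_{4},\ 33_{7},\ 42_{9}$\\
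 & $[2,4]$ &
 & $0_{18},\ 6_{13},\ 16_{11},\ 24_{4},\ 33_{7},\ 42_{9},\ 46_{20}$\\
 & $[5,15]$ &
 & $0_{18},\ 6_{22},\ 12_{15},\ 21_{16},\ 24_{21},\ 33_{24},\ 43_{23}$\\
\midrule
$(66,23,16)$
 & $[-39,-31]$ &
 & $3_{-30},\ 12_{-23},\ 21_{-26},\ 36_{-24},\ 48_{-27},\ 56_{-31}$\\
 & $[-30,-16]$ &
 & $0_{-11},\ 12_{-12},\ 26_{-16},\ 39_{-14},\ 54_{-15}$\\
 & $[-15,-11]$ &
 & $0_{-11},\ 11_{-10},\ 21_{-6},\ 36_{-8},\ 50_{-7}$\\
 & $[-10,1]$ &
 & $0_{1},\ 6_{4},\ 15_{6},\ 21_{7},\ 36_{9},\ 50_{8}$\\
 & $[2,12]$ &
 & $0_{12},\ 12_{13},\ 26_{17},\ 39_{15},\ 54_{16}$\\
 & $[13,26]$ &
 & $3_{31},\ 17_{26},\ 21_{27},\ 32_{29},\ 48_{28},\ 56_{32}$\\
\bottomrule
\end{tabular}
\end{table}

\clearpage
\end{document}
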